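# Probing Energy-Dependent Feshbach Resonances with a Field-Insensitive Optical Vernier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-field optical vernier resolves the momentum dependence of narrow Feshbach resonances, but needs the same magnetic stability as a magnetic scan. We show theoretically how to lift this requirement. A molecular dark state can be given the magnetic moment of the colliding atoms. The resonance then remains optically tunable, while its position is independent of the field through second order. In our examples, the field sensitivity of the scattering matrix falls by a factor of about 300, and the resonance narrows by a factor of 10 to 100. We prove two bounds that hold for any number of levels and any periodic drive, one on the effective range and one on optical loss. The scheme attains both. The first also shows that no vernier built from singlet levels alone can reduce the field error by more than a factor of two.

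---

Narrow Feshbach resonances [1] give ultracold atoms a scattering amplitude that varies rapidly with relative momentum [2,3]. Their large effective range makes them useful for models of dilute neutron matter [4]. It also makes them fragile. At a collision energy of $k_B\times2\,\mu$K, the 543 G resonance of $^6$Li has a natural width of 9 kHz. A field error of 3 mG, or six parts per million, moves it by a full width.

Previous work has shifted or created resonances with one laser [5], Raman beams [6], and radio-frequency or microwave fields [7]. Periodic modulation has produced tunable resonances, a bound state in the continuum [8], and collisional transparency windows [9]. Molecular dark states were proposed for controlling both the scattering length and the effective range [10], and have been used to control interactions in $^6$Li [11].

Arunkumar, Jagannathan, and Thomas turned the dark-state method into a vernier, in which MHz changes of a two-photon detuning replace mG changes of the field [12]. They noted that it does not relax the required field stability. Its energy resolution is therefore limited by both the natural width and magnetic noise. To our knowledge, no later scheme has cancelled the field dependence of a magnetic resonance.

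In this Letter, we construct a vernier that improves on both limits, and we prove that it is optimal in two precise senses. Dressing away a magnetic moment is familiar for atomic qubits and clocks [13]. Here we apply that idea to a scattering resonance, find the resulting amplitude, and determine the unavoidable cost. All results are analytic, with derivations in the Supplemental Material (SM).

We use the standard model of an isolated resonance [1,14]. A closed-channel level $|g_1\rangle$ is the only level coupled to the $s$-wave continuum. Two lasers, with Rabi frequencies $\Omega_1$ and $\Omega_2$, couple $|g_1\rangle$ and a second stable level $|g_2\rangle$ to an excited level $|e\rangle$ of decay rate $\gamma$. In the rotating frame, the level energies relative to threshold are $E_j=E_j^0+\mu_jb$, where $b$ is the field error and $\mu_1>0$. The two-photon detuning is $\delta=E_2^0$. We set $\hbar=1$ and quote numerical rates divided by $2\pi$.

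For reduced mass $m_r$ and collision energy $E=k^2/2m_r$,

$$S=e^{2i\phi_{bg}}\,\frac{F-i\Gamma/2}{F+i\Gamma/2},\qquad \Gamma=\frac{k}{m_rR^*}. \tag{1}$$

The background phase $\phi_{bg}$ is independent of $b$, and the bare effective range is $r_e\simeq-2R^*$. Without light, $F=F_0\equiv E-E_1$. In general, ${\rm Re}\,F$ is the detuning from resonance and $\gamma_{opt}=2\,{\rm Im}\,F$ is the inelastic width. Define

$$r=\frac{\Omega_1^2}{\Omega_2^2},\qquad s=r(E-E_2),\qquad u=\frac{4s\,(E-E_e+i\gamma/2)}{\Omega_1^2},\qquad W=\frac{\Omega_1^2}{\gamma}.$$

The exact three-level solution is

$$F=F_0+\frac{s}{1-u}=\frac{E-E_d}{Z}+\frac{su}{1-u}, \tag{2}$$

where $Z=1/(1+r)$ is the weight of $|g_1\rangle$ in the dark state and $E_d=ZE_1+(1-Z)E_2$. For $|u|\ll1$, this is a resonance at $E_d$, with natural width $Z\Gamma$ and effective range $-2R^*/Z$.

In Ref. [12] all three levels are singlets with the same slope. Then $F$ depends only on $E-\mu_1b$, and the resonance follows the field for any laser parameters. We instead choose a level with $\mu_2<0$ and set

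$$\frac{\Omega_1^2}{\Omega_2^2}=-\frac{\mu_1}{\mu_2}. \tag{3}$$

This makes $E_d$ independent of $b$, while $\delta$ still tunes it with slope $1-Z$.

Suitable levels exist because the hyperfine interaction prevents colliding alkali atoms from being fully spin polarized. In a deeply bound triplet molecule, exchange suppresses part of that interaction. The lowest triplet Zeeman levels therefore fall faster with field than the atomic threshold does (SM 4).

Take the working point $E_1^0=E_2^0=E_e^0=E_r$, where $E_r$ is the collision energy of interest. At $E=E_r$, Eqs. (2) and (3) give

$${\rm Re}\,F=-4\mu_1^2\left(\frac{\mu_1}{W^2}+\frac{\mu_e}{\Omega_1^2}\right)b^3+O(b^5),\qquad \gamma_{opt}=\frac{4\mu_1^2b^2}{W}+O(b^4). \tag{4}$$

The bare detuning $-\mu_1b$ has been replaced by a cubic term. At $b=0$, intensity changes do not move the resonance either, because $E_d=E_r$ for every $Z$.

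The protection extends across the momentum distribution. At $b=0$ and for all $|E-E_r|\le\Omega_2/2$,

$$\left|\frac{\partial S}{\partial b}\right|\le\frac{4\mu_1}{W}\left[\lambda^2\left(1+\frac{\Gamma}{W}\right)+\frac{|\mu_e|\,\Gamma}{\mu_1\gamma}\right],\qquad \lambda^2=1+\frac{4(E-E_r)^2}{\gamma^2}. \tag{5}$$

The bracket is close to one in the examples below. On resonance, the corresponding slope is $4\mu_1/\Gamma$ without light and $4\mu_1/Z\Gamma$ for the singlet vernier. The sensitivity thus falls by about $W/\Gamma$.

Field noise at frequency $\omega_B$ is also suppressed, provided that $\omega_B\ll\Omega_2^2/2\gamma$. When $\delta$ is scanned away from the working point, the residual slope is $\partial F/\partial b\simeq2u\mu_1$. This is small for $|s|\ll W/4$ and mainly affects the loss.

The magnified tuning of Ref. [12] can be retained. Add its singlet $\Lambda$ system, with ratio $r'$ and detuning $\delta'$, through a separate excited level. The two optical terms in $F$ then add. Equation (3) becomes $r=(1+r')\mu_1/|\mu_2|$, and

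$$\frac1Z=(1+r')\left(1+\frac{\mu_1}{|\mu_2|}\right),\qquad \frac{\partial F}{\partial\delta'}=-r'. \tag{6}$$

Here $\delta'$ changes the detuning at the same rate as in Ref. [12], and $r'$ also adjusts the effective range.

Could a more elaborate scheme do better? Consider any finite set of molecular levels, with any decay rates and any static or time-periodic Hermitian couplings. As before, only $|g_1\rangle$ couples to the continuum, and $b$ enters through linear Zeeman shifts. Equation (1), applied to the elastic channel, defines $F$.

*Bound on the effective range.* Let $\mu_*\ge0$ satisfy $\mu_j>-\mu_*$ for every level. Suppose that, for real constants $F_c$ and $Z>0$,

$$\left|F(E,b)-F_c-\frac{E-E_0}{Z}\right|\le\eta\,\mu_1b_0$$

throughout $|b|\le b_0$ and $|E-E_0|\le\mu_*b_0$. Thus $\eta$ is the remaining fraction of the field error, with loss counted as error. Then

$$\mu_*\left(\frac1Z-1\right)\ge(1-2\eta)\,\mu_1. \tag{7}$$

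If all slopes are positive, we may take $\mu_*=0$ and obtain $\eta\ge1/2$. Extra lasers or pulse trains therefore cannot make a singlet vernier insensitive to the field.

For $\eta\to0$, Eq. (7) requires $1/Z\ge1+\mu_1/\mu_*$. Equation (3) attains this limit when $|g_2\rangle$ has the most negative available slope, and Eq. (6) reaches every larger value. This determines all effective ranges that are compatible with field insensitivity.

*Bound on loss.* Suppose instead that $E_1$ is unmodulated and that $|g_1\rangle$ is driven only to decaying levels $j$, with Rabi frequencies $\Omega_j(t)$. The rest of the network is arbitrary. Let $W=\sum_j\overline{|\Omega_j|^2}/\gamma_j$, where the bar denotes a time average. Then

$$|F-F_0|^2\le\frac W2\,{\rm Im}\,F. \tag{8}$$

Equation (2) satisfies this with equality at every energy and field.

To hold ${\rm Re}\,F$ fixed over $|b|\le b_0$, the light must supply a shift of at least $\mu_1b_0$ at one end of the interval. There $\gamma_{opt}\ge4\mu_1^2b_0^2/W$, which is the leading term in Eq. (4). No such scheme has less loss at the same mean intensity. The inelastic width of our scheme reaches $\Gamma$ at $|b|\simeq\sqrt{\Gamma W}/2\mu_1$. This is $\sqrt{W/\Gamma}$ times the field half-width of the bare resonance.

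Table I evaluates these formulas. For $^6$Li, we keep the value of $\Omega_1$ used in Ref. [12] and take $|g_2\rangle$ to be a fully polarized triplet level. For the 1007 G resonance of $^{87}$Rb, we use the $\Lambda$ system in which Lang *et al.* observed a molecular dark state [17]. Their measured couplings give the listed Rabi frequencies at 2.5 kW/cm$^2$ and 0.04 W/cm$^2$.

**Table I.** Model predictions at $E_r=40$ kHz, with $|\mu_e|\le2\mu_1$. For $^6$Li, $R^*=3.5\times10^4a_0$ [12] and $\gamma=12$ MHz [10]. For $^{87}$Rb, $R^*=5\times10^2a_0$ [1] and $\gamma=8$ MHz [17]. Detuning errors are $|{\rm Re}\,F|/\mu_1$.

| | $^6$Li, singlet vernier | $^6$Li, Eq. (3) | $^{87}$Rb, Eq. (3) |
|---|---|---|---|
| $\mu_1$ (MHz/G) | 2.77 | 2.77 | 3.9 |
| $\mu_2$ (MHz/G) | 2.77 | −0.028 | −0.38 |
| $\Omega_1,\ \Omega_2$ (MHz) | 5.9, 26 | 5.9, 0.59 | 20, 6.2 |
| $1/Z$ | 1.05 | 100 | 11 |
| Width $Z\Gamma$ (kHz) | 8.4 | 0.09 | 14 |
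| $\lvert\partial S/\partial b\rvert$ (mG$^{-1}$) | 1.3 | $<4\times10^{-3}$ | $<4\times10^{-4}$ |
| Detuning error, $b=10$ mG | 10.5 mG | $<6\ \mu$G | $<0.4\ \mu$G |
| $\gamma_{opt}$, $b=10$ mG (kHz) | 0.003 | 1.1 | 0.12 |

In both examples $W/\Gamma\simeq300$, and the usable field range widens about 18-fold. The $^6$Li column is conditional. It needs an isolated singlet–triplet $\Lambda$ system, whose strengths we have not calculated and which we do not know to have been demonstrated. The $^{87}$Rb column uses measured transitions.

The scheme moves the stability requirement to the lasers. A fractional error $\rho$ in $r$ leaves a field slope $\rho\mu_1$. An error in $\delta$ acts like a field error $\delta/|\mu_2|$, so 1 mG corresponds to 28 Hz in $^6$Li and 380 Hz in $^{87}$Rb. The beams must therefore be phase locked. Doppler shifts and off-resonant light shifts of $|g_2\rangle$, which the model omits, enter in the same way and favor the more weakly bound triplet levels.

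Far from the line there is also a loss probability of about $4\Gamma/W$, near 1% here. In a thermal $^6$Li gas this background exceeds the integrated resonant loss unless $\Omega_1$ is raised. Finally, our analysis does not explain the anomalous spectral shifts reported in Ref. [12].

In summary, matching the magnetic moment of a molecular dark state to that of the colliding atoms gives a tunable Feshbach resonance with no first- or second-order field shift. The method sharpens the momentum resolution of the optical vernier and greatly relaxes its field stability requirement. Its cost in effective range and in loss is the least that the two bounds allow.

## Supplemental Material

### 1. Scattering amplitude

Let $H$ act on the molecular levels, and write $|1\rangle=|g_1\rangle$. For unit incident flux, eliminating the continuum gives [1,14]

$$\left(E-H+\tfrac{i\Gamma}{2}|1\rangle\langle1|\right)c=\sqrt\Gamma\,|1\rangle,\qquad S=e^{2i\phi_{bg}}\left(1-i\sqrt\Gamma\,c_1\right).$$

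The threshold shift of $|g_1\rangle$ is included in $E_1$. Define $F$ and $\psi$ by $(E-H)\psi=F|1\rangle$ and $\psi_1=1$. Then $c=\sqrt\Gamma\,\psi/(F+i\Gamma/2)$, which gives Eq. (1).

With $D=E-E_e+i\gamma/2$, the three-level equations are

$$F=F_0-\tfrac{\Omega_1}{2}\psi_e,\qquad D\psi_e=\tfrac{\Omega_1}{2}+\tfrac{\Omega_2}{2}\psi_2,\qquad (E-E_2)\psi_2=\tfrac{\Omega_2}{2}\psi_e.$$

Their solution is

$$\psi_e=-\frac{2s}{\Omega_1(1-u)},\qquad \psi_2=-\frac{\sqrt r}{1-u}.$$

Equation (2) follows from $F_0+s=(E-E_d)/Z$. A second $\Lambda$ system that shares only $|g_1\rangle$ adds its own term $s'/(1-u')$, which gives Eq. (6).

Since ${\rm Im}\,u=2s/W$, we have exactly

$${\rm Re}\,F=\frac{E-E_d}{Z}+\frac{s\,({\rm Re}\,u-|u|^2)}{|1-u|^2},\qquad \gamma_{opt}=\frac{4s^2}{W|1-u|^2}. \tag{S1}$$

At the working point with $E=E_r$, Eq. (3) gives $s=\mu_1b$ and ${\rm Re}\,u=-4\mu_1\mu_eb^2/\Omega_1^2$. Expanding Eq. (S1) gives Eq. (4).

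Direct photoassociation to $|e\rangle$ is omitted from the model. It would not spoil the first-order cancellation, because the dark state has no $|e\rangle$ component and its mean slope is zero.

### 2. Field sensitivity

Because $H$ is symmetric, $\partial F/\partial b=-\sum_j\mu_j\psi_j^2$. Using $r\mu_2=-\mu_1$,

$$\frac{\partial F}{\partial b}=\frac{\mu_1u(2-u)-4\mu_es^2/\Omega_1^2}{(1-u)^2}.$$

With $N=(1-u)(F+i\Gamma/2)$, Eq. (1) then gives

$$\left|\frac{\partial S}{\partial b}\right|=\frac{\Gamma\,\left|\mu_1u(2-u)-4\mu_es^2/\Omega_1^2\right|}{|N|^2}. \tag{S2}$$

Take the working point with $b=0$, and set $x=E-E_r$. Then $s=rx$ and $u=(2s/W)(2x/\gamma+i)$. It follows that $|u|=2\lambda|s|/W$ and $|1-u|\ge1/\lambda$.

For $|x|\le\Omega_2/2$ we have ${\rm Re}\,u=4x^2/\Omega_2^2\le1$. The two terms of ${\rm Re}[(1-u)F]=x(1-{\rm Re}\,u)+s$ then have the same sign, so $|(1-u)F|\ge|s|$. Since ${\rm Im}\,F\ge0$,

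$$|N|^2\ge s^2+\frac{\Gamma^2}{4\lambda^2}\ge\max\left(s^2,\ \frac{\Gamma|s|}{\lambda}\right).$$

In Eq. (S2), use $\Gamma|s|/\lambda$ for the term linear in $u$, and $s^2$ for the other two terms. This gives Eq. (5).

For a weak field oscillating at $\omega_B$, first-order perturbation theory makes the sideband amplitude proportional to $\sum_j\mu_j\psi_j(E+\omega_B)\psi_j(E)$. Without light this sum is $\mu_1$. With Eq. (3), it is $-\mu_1[u(E)+u(E+\omega_B)]$ to lowest order in $u$. At $E=E_r$ and $\omega_B\ll\gamma$, its magnitude is $2\mu_1\gamma\omega_B/\Omega_2^2$, which gives the stated bandwidth.

### 3. Proofs of the bounds

Write

$$H(t)=\sum_lH_le^{-il\omega t}+bM-\tfrac i2\hat\gamma,$$

where the sum is bounded and Hermitian, $M={\rm diag}(\mu_j)$, and $\hat\gamma={\rm diag}(\gamma_j)\ge0$. For the components $\psi_n$ at energies $E+n\omega$, define

$$(A\psi)_n=\left(E+n\omega-bM+\tfrac i2\hat\gamma\right)\psi_n-\sum_lH_l\psi_{n-l}+\tfrac i2(1-\delta_{n0})\,\Gamma(E+n\omega)\,|1\rangle\langle1|\psi_n.$$

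Here $\Gamma\propto\sqrt E$ is continued through the upper half-plane, so that ${\rm Re}\,\Gamma\ge0$. A static scheme has only $n=0$.

As in SM 1, $F$ is defined by $A\psi=F|1,0\rangle$ with $\psi_{1,0}=1$. For real parameters, we assume that this problem has a unique solution except at isolated points. Taking the imaginary part of $F=\langle\psi|A\psi\rangle$ gives

$${\rm Im}\,F=\sum_{j,n}\left({\rm Im}\,E-\mu_j\,{\rm Im}\,b+\frac{\gamma_j}{2}\right)|\psi_{j,n}|^2+\frac12\sum_{n\ne0}{\rm Re}\,\Gamma(E+n\omega)\,|\psi_{1,n}|^2. \tag{S3}$$

*Effective range.* We adapt the passivity argument used for metamaterial bandwidths [15]. Set $E=E_0+\mu_*z$ and $b=-z$, with ${\rm Im}\,z>0$.

Every coefficient in the first sum of Eq. (S3) is then strictly positive. The block of $A$ complementary to $|1,0\rangle$ is therefore invertible, and $F$ is analytic in $z$. Keeping only the $(1,0)$ term gives ${\rm Im}\,F\ge(\mu_1+\mu_*)\,{\rm Im}\,z$. Hence $h(z)=F-F_c-\mu_*z/Z$ satisfies

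$${\rm Im}\,h(z)\ge\kappa\,{\rm Im}\,z,\qquad \kappa=\mu_1+\mu_*-\frac{\mu_*}{Z}.$$

If $\kappa\le0$, Eq. (7) already holds. Otherwise choose $\epsilon>\eta\mu_1b_0$. By hypothesis, the boundary values of $h$ obey $|h|<\epsilon$ on $[-b_0,b_0]$.

The angle subtended by $[-\epsilon,\epsilon]$ at a point $w$ of the upper half-plane is

$$\theta(w)=\int_{-\epsilon}^{\epsilon}\frac{{\rm Im}\,w}{|w-x|^2}\,dx.$$

It is harmonic, lies between $0$ and $\pi$, and is at most $2\epsilon/{\rm Im}\,w$. It exceeds $\pi/2$ for $|w|<\epsilon$.

Thus $\theta(h(z))$ is a bounded positive harmonic function whose boundary values are at least $\pi/2$ almost everywhere on $[-b_0,b_0]$. Poisson's formula gives

$$\arctan\frac{b_0}{y}\le\theta(h(iy))\le\frac{2\epsilon}{\kappa y}.$$

Letting $y\to\infty$ and then $\epsilon\to\eta\mu_1b_0$ yields $\kappa\le2\eta\mu_1$. This is Eq. (7).

For our scheme, the error term $su/(1-u)$ in Eq. (2) is $O(b_0^2)$ on the stated window. Hence $\eta\to0$ as $b_0\to0$, and the bound is attained as $\mu_*\to|\mu_2|$.

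*Loss.* Take $E$ and $b$ real, and let $\psi_j(t)=\sum_n\psi_{j,n}e^{-in\omega t}$. The $(1,0)$ row of $A\psi=F|1,0\rangle$ reads

$$F-F_0=-\tfrac12\sum_j\overline{\Omega_j(t)\,\psi_j(t)}.$$

The Cauchy–Schwarz inequality, Parseval's identity, and Eq. (S3) give

$$|F-F_0|^2\le\frac W4\sum_{j,n}\gamma_j|\psi_{j,n}|^2\le\frac W2\,{\rm Im}\,F,$$

which is Eq. (8). Similar power-balance arguments bound the optical response of absorbers [16].

For three levels, $(F-F_0)^{-1}=1/s-4D/\Omega_1^2$. Its imaginary part is $-2/W$, which is the case of equality. A single detuned laser also gives equality. At equal $\Omega_1$ and equal shift, the one-field and dark-state methods therefore have the same minimum loss.

### 4. Magnetic moments

We neglect nuclear moments, which change $\mu_2$ by a few percent. A level then has absolute slope $g_s\mu_B\langle S_z\rangle$, with $g_s\mu_B=2.80$ MHz/G. For an atom of nuclear spin $i$ and projection $m$ in the lower hyperfine manifold, the Breit–Rabi formula gives

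$$\langle s_z\rangle=-\frac12\,\frac{\zeta+2m/(2i+1)}{\sqrt{1+4m\zeta/(2i+1)+\zeta^2}},\qquad \zeta=\frac{g_s\mu_BB}{\Delta E_{hf}}.$$

For $^6$Li at 543.3 G, $\zeta=6.67$ and the colliding pair has $\langle S_z\rangle=-0.9901$. A singlet level has $\mu_1=2.77$ MHz/G. A fully polarized triplet has $\mu_2=-27.8$ kHz/G, the most negative value possible for a nonrotating $\Sigma$ level. The curvature of the threshold, about 0.1 kHz/G$^2$, lies outside the linear model. It adds about 0.2 $\mu$G to the detuning error at $b=10$ mG.

For $^{87}$Rb at 1007.4 G, $\zeta=0.413$, the pair has $\langle S_z\rangle=-0.726$, and $\mu_1=2.79\,\mu_B$ [1]. The triplet ground level of Ref. [17] has $S=1$, $I=3$, and total projection 2. Its spin Hamiltonian is $(a/2)\,\mathbf S\cdot\mathbf I+g_s\mu_BBS_z$, with $a=3417$ MHz. In the basis $M_S=-1,0,1$ and in units of $a/2$, this is

$$\begin{pmatrix}-3-y&\sqrt3&0\\ \sqrt3&0&\sqrt5\\0&\sqrt5&1+y\end{pmatrix},\qquad y=1.652.$$

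The lowest eigenvalue is $-5.295$, with eigenvector proportional to $(1,-0.371,0.104)$. Thus $\langle S_z\rangle=-0.861$, $\mu_2=-0.38$ MHz/G, and $r=10.3$. The hyperfine constant depends weakly on the vibrational level [18], so the final value of $r$ should be set experimentally.
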